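# An elementary proof of Palacín's theorem on probabilistically nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palacín proved that a definable group in which $[x_1,\dots,x_n]=1$ holds on a wide set is virtually FC-nilpotent, and has a definable characteristic nilpotent subgroup of class less than $n$ with uniformly locally finite quotient. We give a short proof in which both subgroups come from one explicit construction, valid in any group. The only property of wide subsets of the group that it uses is that they have boundedly many pairwise disjoint translates. The construction also applies directly to finite and amenable groups, with explicit bounds.

## 1. Introduction

Write $[x,y]=x^{-1}y^{-1}xy$. Longer commutators are left-normed, and $[x_1]=x_1$. For $n\ge1$ put

$$E_n(G)=\{(x_1,\dots,x_n)\in G^n:[x_1,\dots,x_n]=1\}.$$

Let $\mathrm{FC}_0(G)=1$, and let $\mathrm{FC}_{j+1}(G)$ be the normal subgroup of all elements that commute modulo $\mathrm{FC}_j(G)$ with some subgroup of finite index. The group is *FC-nilpotent of class at most $c$* if $\mathrm{FC}_c(G)=G$. It is *uniformly locally finite* if, for each $d$, its $d$-generator subgroups have bounded finite order.

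### The theorem

Let $G$ be a $\emptyset$-definable group in an $\aleph_1$-saturated structure in a countable language. For $1\le k\le n$, let $\mu_k$ be a proper ideal of definable subsets of $G^k$. A definable subset of $G^k$ is *wide* if it is not in $\mu_k$. A tuple in $G^k$ is *wide over $A$* if every $A$-definable subset of $G^k$ containing it is wide. The hypotheses of [7] are the following.

* **(S1)** The ideal $\mu_1$ is invariant under right translation. If $Y\subseteq G$ is wide and $A$-definable, there is no $A$-indiscernible sequence $(g_i)_{i\in\mathbb N}$ in $G$ with $Yg_i\cap Yg_j\in\mu_1$ for all $i<j$.
* **(Compatibility)** For $1\le i<k\le n$, every wide $A$-definable subset of $G^k$ contains some $(a,b)\in G^i\times G^{k-i}$ with $a$ wide over $A$ and $b$ wide over $Aa$.

**Theorem 1 (Palacín).** *Under these hypotheses, suppose that $E_n(G)$ is wide. Then $G$ has $\emptyset$-definable characteristic subgroups $F$ and $H$ such that*

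1. *$F$ has finite index and is FC-nilpotent of class at most $n-1$;*
2. *$H$ is nilpotent of class less than $n$, and $G/H$ is uniformly locally finite.*

*More generally, suppose that $N$ is a definable normal subgroup and that $\{x\in G^n:[x_1,\dots,x_n]\in N\}$ is wide. Then $G/N$ has characteristic subgroups with these two properties, whose preimages in $G$ are definable over the parameters of $N$.*

The first assertion is the main result of [7], Corollary 2.11. The second contains its relative form, Theorem 2.9. We use the numbering of the arXiv version.

### Previous results

Let $G$ be a finite group in which $E_n(G)$ has density at least $\varepsilon>0$. For $n=2$, P. M. Neumann [6] proved that $G$ is bounded-by-abelian-by-bounded. For all $n$, Shalev [8, Theorem 1.3] proved that the intersection of all subgroups of index at most $n/\varepsilon$ is nilpotent of class less than $n$. Martino, Tointon, Valiunas and Ventura [5] extended his argument to finitely generated groups with suitable sequences of measures. For finite groups and $n=3$, Eberhard and Shumyatsky [2] found a subgroup of bounded index and class at most $4$.

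Shalev's proof is short, but it does not give Theorem 1 as it stands. His subgroup is not given by a first-order formula, whereas both the hypothesis and the conclusion of Theorem 1 concern definable sets.

The only proof of Theorem 1 that I know is Palacín's. It has three stages.

1. It shows that the iterated FC-centres, and centralisers modulo them, are ind-definable, and that an ind-definable subgroup containing a wide set is definable of finite index. An induction then produces $F$ (Lemma 1.7, Remarks 2.1 and 2.3, Lemma 2.5, Proposition 2.8).
2. A separate induction, through quotients by double centralisers, produces $H$ with $G/H$ of finite exponent (Theorem 2.9, Remark 2.10).
3. The two results are combined with the local finiteness of periodic FC-nilpotent groups, and compactness makes the local finiteness uniform (Corollary 2.11).

### What is new

We replace the three stages by one elementary statement about abstract groups.

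**Definition.** Let $G$ be any group and $r\ge1$ an integer. A set $Y\subseteq G$ is *$r$-large* if, for all $g_0,\dots,g_r\in G$, there are $s<t$ with $Yg_s\cap Yg_t\neq\emptyset$. For $W\subseteq G^k$ with $k\ge2$, put

$$W_x=\{y\in G:(x,y)\in W\},\qquad \partial_rW=\{x\in G^{k-1}:W_x\text{ is $r$-large}\}.$$

Recursively, call $W$ *$r$-large* if $\partial_rW$ is $r$-large.

For fixed $r$ and $k$ this is a first-order condition on $W$. By induction on $k$, it is preserved when $W$ or $r$ is increased.

**Theorem 2.** *Let $G$ be any group in which $E_n(G)$ is $r$-large. Then $G$ has characteristic subgroups $H\le F$, defined by parameter-free formulas of the language of groups that depend only on $n$ and $r$, such that:*

* **(a)** *$|G:F|\le r$ and $F\le\mathrm{FC}_{n-1}(G)$. In particular, $F$ is FC-nilpotent of class at most $n-1$.*
* **(b)** *$H$ is nilpotent of class less than $n$.*
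* **(c)** *$H$ is an intersection of definable subgroups of index at most $r$, and every $d$-generator subgroup of $G/H$ has order at most $(r!)^{(r!)^d}$.*

The proof uses no compactness, no ind-definability, no double centralisers and no theorem on periodic groups. The idea is to run the recursion on *sets*, which are visibly definable, and to pass to the subgroups they generate only at the end.

Theorem 1 follows because wide sets are large. Sections 2 and 3 contain the whole proof, and saturation is used once, to produce the indiscernible sequence that (S1) refers to. Section 4 derives the three applications stated in the introduction of [7].

Several ingredients are borrowed. Removing one variable at a time, intersecting subgroups of bounded index, and the bound in (c) come from Shalev [8], who credits the bound to B. H. Neumann. Lemma 3 is a standard word-length argument; see [1, Lemma 2.1]. It is applied to similar sets of commutator solutions in [2, Section 5]. The case $k=1$ of Lemma 4 is the packing argument of [3, Lemma 3.2] and [7, Fact 1.5]. All of these are proved below.

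## 2. Proof of Theorem 2

**Lemma 3.** *If $Y\subseteq G$ is $r$-large, then $\langle Y\rangle$ has index at most $r$, and each of its elements is a product of fewer than $3r$ elements of $Y\cup Y^{-1}$.*

*Proof.* If $g_0,\dots,g_r$ lay in distinct right cosets of $\langle Y\rangle$, the sets $Yg_j$ would be pairwise disjoint. This gives the index bound.

Suppose that some element of $\langle Y\rangle$ has word length at least $3r$ with respect to $Y\cup Y^{-1}$. Initial segments of a shortest word for it give elements $g_j$ of length exactly $3j$, for $0\le j\le r$. Every element of $Yg_j$ has length in $[3j-1,3j+1]$. So again the sets $Yg_j$ are pairwise disjoint, a contradiction. ∎

**The construction.** Put $X_n=\{1\}$, and for $i=n-1,\dots,1$ define

$$Y_i(x)=\{y\in G:[x,y]\in X_{i+1}\},\qquad X_i=\{x\in G:Y_i(x)\text{ is $r$-large}\}.$$

The operator $\partial_r$ takes the solution set of $[x_1,\dots,x_{i+1}]\in X_{i+1}$ to the solution set of $[x_1,\dots,x_i]\in X_i$. Thus the hypothesis says exactly that $X_1$ is $r$-large. Set

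$$F=\langle X_1\rangle,\qquad H=F\cap\bigcap_{1\le i<n}\ \bigcap_{x\in X_i}\langle Y_i(x)\rangle. \tag{1}$$

The conditions $x\in X_i$ and $y\in Y_i(x)$ are first-order and parameter-free. Every generating set in (1) is $r$-large. By Lemma 3, each subgroup $\langle\,\cdot\,\rangle$ in (1) has index at most $r$ and consists of the products of fewer than $3r$ generators and their inverses. An intersection over $x\in X_i$ is a universal quantifier. So (1) defines $F$ and $H$ by parameter-free formulas depending only on $n$ and $r$. In particular, both are characteristic.

Let $N_i=\langle X_i\rangle$, so that $N_1=F$ and $N_n=1$. Each $N_i$ is normal, because $X_i$ is invariant under automorphisms. By definition, an element $x$ commutes modulo $N_{i+1}$ with every element of $Y_i(x)$, and hence with $\langle Y_i(x)\rangle$. Therefore, for $i<n$:

> $(*)$ Each $x\in X_i$ commutes modulo $N_{i+1}$ with a finite-index subgroup of $G$ that contains $H$.

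**Proof of (a).** By $(*)$, if $N_{i+1}\le\mathrm{FC}_j(G)$ then $N_i\le\mathrm{FC}_{j+1}(G)$. Starting from $N_n=1$, we get $F\le\mathrm{FC}_{n-1}(G)$. The definition gives $F\cap\mathrm{FC}_j(G)\le\mathrm{FC}_j(F)$ by induction on $j$, so $F=\mathrm{FC}_{n-1}(F)$. The index bound was shown above.

**Proof of (b).** By $(*)$, $[N_i,H]\le N_{i+1}$. Since $H\le N_1$, the lower central series satisfies $\gamma_i(H)\le N_i$ for $1\le i\le n$. Hence $\gamma_n(H)=1$.

**Proof of (c).** By (1), $H$ is an intersection of definable subgroups of index at most $r$. As $H$ is normal, it is also the intersection of the kernels of the actions of $G$ on their coset spaces. So homomorphisms from $G/H$ to the symmetric group $S_r$ separate points. A $d$-generator subgroup of $G/H$ has at most $(r!)^d$ homomorphisms to $S_r$. It therefore embeds in a product of at most $(r!)^d$ copies of $S_r$. ∎

## 3. Proof of Theorem 1

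**Lemma 4.** *Assume (S1) and compatibility. For $1\le k\le n$, every wide definable $W\subseteq G^k$ is $r$-large for some $r$.*

*Proof.* Let $W$ be definable over a finite set $A$. We use induction on $k$.

Suppose that $k=1$ and that $W$ is not $r$-large for any $r$. Then there are arbitrarily long finite sequences $(g_i)$ with the sets $Wg_i$ pairwise disjoint. By Ramsey's theorem and $\aleph_1$-saturation, there is an infinite $A$-indiscernible sequence with the same property. Since $\emptyset\in\mu_1$, this contradicts (S1).

For $k>1$, choose $(a,b)\in W$ with $a\in G^{k-1}$ wide over $A$ and $b\in G$ wide over $Aa$. The fibre $W_a$ is $Aa$-definable and contains $b$. It is therefore wide, and so $s$-large for some $s$. Now $\partial_sW$ is $A$-definable and contains $a$. It is therefore wide, and by induction $t$-large for some $t$. By monotonicity, $W$ is $\max(s,t)$-large. ∎

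If $E_n(G)$ is wide, Lemma 4 shows that it is $r$-large for some $r$. Theorem 2 then gives the first assertion of Theorem 1.

For the second, note that a subset of $(G/N)^k$ is $r$-large exactly when its preimage in $G^k$ is. This is clear for $k=1$, and follows for all $k$ because $\partial_r$ then commutes with taking preimages. So Lemma 4 shows that $E_n(G/N)$ is $r$-large for some $r$, and Theorem 2 applies to $G/N$. To define the preimages of the resulting subgroups, replace each equation $u=v$ in their formulas by $u^{-1}v\in N$. ∎

**Remark.** The same induction proves Lemma 4 for any $A$-definable $W$ containing a tuple $(a_1,\dots,a_k)$ in which each $a_i$ is wide over $Aa_1\dots a_{i-1}$. Indeed, $\partial_sW$ then contains $(a_1,\dots,a_{k-1})$ for some $s$. So the intermediate ideals $\mu_2,\dots,\mu_{n-1}$ can be dispensed with. All of Theorem 1 holds under the "coordinatewise compatibility" hypothesis of [7, Proposition 2.8], from which only the FC-nilpotence is derived there.

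## 4. Applications

### Finite and amenable groups

In [7], finite groups are handled by ultraproducts. Amenable groups are handled by expanding the language to make the measures definable and passing to a saturated extension. Neither step is needed here.

Let $\nu$ be a right-invariant finitely additive probability measure on all subsets of a group $G$. For $W\subseteq G^k$ write

$$\nu^{(k)}(W)=\int\cdots\int\mathbf 1_W(x_1,\dots,x_k)\,d\nu(x_k)\cdots d\nu(x_1).$$

**Corollary 5.** *If $\nu^{(n)}(E_n(G))\ge\varepsilon>0$, then the conclusions of Theorem 2 hold with $r=\lfloor n/\varepsilon\rfloor$.*

*Proof.* We claim that $\nu^{(k)}(W)\le k/(r+1)$ whenever $W\subseteq G^k$ is not $r$-large. For $k=1$, the set $W$ has $r+1$ disjoint translates of equal measure. For $k>1$, the case $k=1$ gives

$$\nu(W_x)\le\mathbf 1_{\partial_rW}(x)+\frac1{r+1}.$$

Integrate, and apply the induction hypothesis to $\partial_rW$, which is not $r$-large. This proves the claim. Since $n/(r+1)<\varepsilon$, the set $E_n(G)$ is $r$-large. ∎

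This contains Theorems 1 and 2 of [7], with explicit bounds. For finite groups, the bound in (c) agrees with Shalev's.

### Groups with finitely satisfiable generics

Work in a sufficiently saturated model. A definable group $G$ has *fsg* if there are a global type in $G$ and a small model in which all left translates of that type are finitely satisfiable. Call a definable $W\subseteq G^k$ *generic* if finitely many of its left translates cover $G^k$.

As in [7], we use two facts about a group $G$ with fsg [4, Proposition 4.2 and Corollary 4.3]:

* If a finite union of definable subsets of $G$ is generic, then one of them is generic.
* There is a smallest type-definable subgroup $G^{00}$ of bounded index.

**Corollary 6 ([7, Theorem 3]).** *If $G$ has fsg and $E_n(G)$ is generic, then $G$ has a definable characteristic subgroup of finite index that is nilpotent of class less than $n$.*

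*Proof.* We show by induction on $k$ that every generic $W\subseteq G^k$ is $r$-large for some $r$.

Suppose that $k=1$ and that $r$ left translates of $W$ cover $G$. Given $g_0,\dots,g_r$, there are $s<t$ such that $g_s^{-1}$ and $g_t^{-1}$ lie in the same translate $cW$. Then $c^{-1}\in Wg_s\cap Wg_t$.

For $k>1$, write $G^k=\bigcup_{j=1}^m(u_j,v_j)W$ with $u_j\in G^{k-1}$ and $v_j\in G$. For each $x\in G^{k-1}$ we have $G=\bigcup_jv_jW_{u_j^{-1}x}$. By the first fact, one of these fibres is generic, and hence $s$-large for some $s$. Thus the definable sets $\bigcup_ju_j\,\partial_sW$, which increase with $s$, cover $G^{k-1}$. By saturation, one of them equals $G^{k-1}$. For this $s$ the set $\partial_sW$ is generic, hence $t$-large for some $t$, and $W$ is $\max(s,t)$-large.

So Theorem 2 applies. By (c), $H$ contains $G^{00}$ and so has bounded index. Since $H$ is definable, saturation makes its index finite. ∎
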